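\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pl}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Mat}{Mat}

\title{KP $\tau$-functions, Virasoro constraints and the Toda lattice:
a converse theorem and a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Virasoro constraints and $\tau$-functions.}
Let $f=\sum f_iz^i$ and $h=\sum h_iz^i$ be polynomials, with $f$ monic, and put $V'=h/f$. Consider the integral
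$$\int dZ\,e^{-\tr V(Z)+\sum t_k\tr Z^k}$$
over $n\times n$ Hermitian matrices with spectrum in an interval at whose ends all $z^kfe^{-V}$ vanish. Adler and van Moerbeke [AvM, Theorem 4.2] proved that it satisfies
\begin{equation}\label{vir}
\sum_{i\ge0}\bigl(f_i\,\mathbb L_{m+i}-h_i\,\pl_{m+i+1}\bigr)\tau=0,\qquad m\ge-1,
\end{equation}
where $\pl_k=\pl/\pl t_k$, $\pl_0:=n$ and
$$\mathbb L_m=\sum_{i+j=m,\ i,j\ge0}\pl_i\pl_j+\sum_{k\ge1}kt_k\pl_{k+m}.$$
Their proof starts from the Toda lattice. It uses a symmetric tridiagonal matrix $L$ and a skew-symmetric matrix $Q$ which solve the string equation $[L,Q]=f(L)$. The integral is also a $\tau$-function of the KP hierarchy.

We go in the opposite direction. From now on $n$ is any complex number, and $\tau\in\C[[t_1,t_2,\dots]]$ is any series with $\tau(0)=1$. In general (\ref{vir}) has an infinite-dimensional space of solutions. {\it Which of them are KP $\tau$-functions?} Cassia, Lodin and Zabzine [CLZ] studied this question for polynomial $V$. They showed that not all solutions qualify, and noted that the relation between the two systems is not completely understood.

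\bigskip
\noindent{\bf The constraints force the Toda lattice.}
Call a zero $z_0$ of $f$ {\it resonant} if it is simple and $h(z_0)/f'(z_0)$ is a nonzero integer, or if it is multiple and $h(z_0)=0$. Theorem \ref{main} states:

\medskip
{\it A KP $\tau$-function satisfying (\ref{vir}) is a Toda $\tau$-function or a soliton. If $f$ has at most three resonant zeros, counted with multiplicity, it is always a Toda $\tau$-function.}
\medskip

\noindent The number three is optimal. Thus the Toda lattice, which is the hypothesis of [AvM], can be recovered from the conclusion. The reason is that the second order part of $\mathbb L_m$ is twice that of the Virasoro symmetry of KP. The excess can be tangent to the Sato Grassmannian only at very special points.

\bigskip
\noindent{\bf The string equation and the list of all solutions.}
For a Toda $\tau$-function, (\ref{vir}) is equivalent to the existence of the skew-symmetric operator $Q$ together with one congruence modulo $f$ (Theorem \ref{string}). This reduces the problem to the polynomial identity
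$$a^2+bc+f\Theta=h^2/4 .$$
Put $d=\max(\deg h,\deg f-1)$. Under a condition at $z=\infty$, automatic when $\deg h\ge\deg f$, the Toda solutions map onto an affine space of dimension $2d-2$. All fibres are finite, and the general one has $\binom{2d-2}{d-1}$ points (Theorem \ref{count}).

For a polynomial potential of degree $d+1$, this gives all KP solutions of (\ref{vir}). The numbers
$$\pl_k\log\tau(0),\qquad \pl_1\pl_k\log\tau(0),\qquad 1\le k\le d-1,$$
may be chosen freely, and they determine $\tau$ up to at most $\binom{2d-2}{d-1}$ choices. Matrix integrals over a contour account for at most $d-1$ of these $2d-2$ parameters.

\bigskip
\noindent{\bf Two Hirota equations replace the hierarchy.}
Let $f=1$, $z$ or $z^2$, and let $h$ be arbitrary. By Theorem \ref{two}, a solution of (\ref{vir}) satisfies the whole KP hierarchy if and only if
\begin{align}
(D_1^4+3D_2^2-4D_1D_3)\,\tau\cdot\tau&=0,\label{H1}\\
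(D_1^3D_3+3D_2D_4-D_3^2-3D_1D_5)\,\tau\cdot\tau&=0.\label{H3}
\end{align}
For cubic and quartic potentials the KP equation (\ref{H1}) alone suffices. We do not know whether it suffices in higher degree. No finite list of KP equations works for all $f$.

\bigskip
Earlier work mostly runs from integrability to the constraints; see [GMMMO], [HMPN] and [AvM]. The link with isomonodromic systems is developed in [Mo], [FIK] and [BEH], and [BE] derives loop equations from an arbitrary $2\times2$ differential system. In [ASvM], the KP equation and the constraints are combined to obtain differential equations for given integrals. The closest converse is due to Eynard [E]. He takes $n$ to be a positive integer, assumes that the moments define a functional on symmetric polynomials in $n$ variables, and proves that solutions are linear combinations of eigenvalue integrals. We make neither assumption. To our knowledge Theorems \ref{main}, \ref{count} and \ref{two} are new. Section 1 and the ``if'' part of Theorem \ref{string} are formal versions of known facts, proved here in the form needed.

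\bigskip
\noindent Table of contents:

\smallskip
\noindent 1. The Toda lattice inside the KP hierarchy\\
2. From the Virasoro constraints to the Toda lattice\\
3. Skew-symmetry, the string equation and the classification\\
4. Two Hirota equations suffice\\
5. Examples

\section{The Toda lattice inside the KP hierarchy}

Let $H=\C((z^{-1}))=\C[z]\oplus H_-$, where $H_-=z^{-1}\C[[z^{-1}]]$, with projections $(\ )_\pm$. We write $\Res$ for the coefficient of $z^{-1}$ and $'$ for $\pl/\pl z$. An element of $H[[t]]$ is {\it regular} if it lies in $\C[z][[t]]$. Put
$$\xi=\sum_{k\ge1}t_kz^k,\quad \nabla=\nabla(z)=\sum_{k\ge1}z^{-k-1}\pl_k,\quad
F=\log\tau,\quad \omega=\nabla F,\quad u=\pl_1^2F,$$
and
$$\theta=\frac nz-\frac{V'}2,\qquad \varphi=\omega+\theta+\frac{\xi'}2,\qquad S=\varphi^2+\nabla\omega .$$
Subscripts on $F,u,\omega,\varphi$, and on $q,r$ below, denote $t$-derivatives. Matrix entries carry superscripts.

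The constraints (\ref{vir}) read
\begin{equation}\label{virv}
\Res v\Bigl[\bigl(\nabla+\tfrac nz\bigr)^2+(\xi'-V')\bigl(\nabla+\tfrac nz\bigr)\Bigr]\tau=0
\quad\text{for all } v\in f\,\C[z].
\end{equation}
After division by $\tau$, they are equivalent to the condition
\begin{equation}\label{virS}
f\,(S-V'^2/4)\ \text{ is regular.}
\end{equation}

We use Sato's theory in the following form [DJKM], [SW]. A {\it plane} is a subspace $W$ with $H=W\oplus H_-$. Its annihilator $W^\perp$ for the pairing $\Res ww^*$ is a plane, and $W^{\perp\perp}=W$. The KP $\tau$-functions with $\tau(0)=1$ correspond bijectively to planes, through the conditions
$$\psi=e^{\xi}\,\frac{\tau(t-[z^{-1}])}{\tau(t)}\in W[[t]],\qquad
\psi^*=e^{-\xi}\,\frac{\tau(t+[z^{-1}])}{\tau(t)}\in W^\perp[[t]],$$
where $[z^{-1}]=(z^{-k}/k)_{k\ge1}$. The wave function $\psi$ is the only element of $W[[t]]$ in $e^\xi(1+H_-[[t]])$. Its definition gives
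\begin{equation}\label{sato}
\omega=(\pl_z-\nabla)\log(e^{-\xi}\psi).
\end{equation}
The {\it rank} of $W$ is $\dim(W+zW)/W$. It equals the rank of the bilinear form $\Res zww^*$ on $W\times W^\perp$.

Let $\cG$ be the group of $g\in1+\Mat_2(H_-)$ with $\det g=1$. Put $\sigma={\rm diag}(1,-1)$ and $E={\rm diag}(1,0)$. For $g\in\cG$ we have $\Mat_2(H)=\Mat_2(\C[z])g\oplus\Mat_2(H_-)$. Hence the problem
\begin{equation}\label{birk}
\Psi:=\Gamma e^{\xi\sigma/2}=Ug,\qquad \Gamma\in1+\Mat_2(H_-)[[t]],\quad U\text{ regular},
\end{equation}
has a unique solution, found order by order in $t$. It has $\Gamma(0)=g$ and $U(0)=1$. Also $\det\Gamma=\det U=1$, since this series is regular and lies in $1+H_-[[t]]$.

Call $g$ {\it reduced} if it is diagonal or $g^{12}g^{21}\ne0$.

\begin{proposition}\label{rank}
The series $e^\xi\Gamma^{11}$ is the wave function of a plane $W_g$. The map $g\mapsto W_g$ is a bijection from reduced elements of $\cG$, modulo conjugation by constant diagonal matrices, onto the planes of rank at most one.
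\end{proposition}

The $\tau$-function $\tau_g$ of $W_g$ is called a {\it Toda $\tau$-function}. It is the $\tau$-function of the Toda lattice at one site, or equivalently of the AKNS hierarchy; compare [YZ] and [Fu]. The rank criterion appears, in an analytic setting, in [HvL].

\begin{proof}
Put $\mu=g^{12}/g^{22}$ and $w_p=pg^{11}-g^{21}(p\mu)_+$ for $p\in\C[z]$. Since $w_p$ and $p$ have the same leading term, the $w_p$ form a plane $W_g$. Its rank is at most one, because
\begin{equation}\label{rec}
zw_p=w_{zp}+g^{21}\Res(p\mu).
\end{equation}
By (\ref{birk}), $(e^\xi\Gamma^{11},\Gamma^{12})=(p,\tilde p)g$ with $p,\tilde p$ regular. As $\Gamma^{12}\in H_-[[t]]$, we get $\tilde p=-(p\mu)_+$. So $e^\xi\Gamma^{11}\in W_g[[t]]$.

Conversely, let $W$ have rank at most one, and let $w_1$ be its element in $1+H_-$. Choose $\eta\in H_-$ with $W+zW=W\oplus\C\eta$. Define $w_{z^k}\in W$ and $\mu_k\in\C$ recursively by $zw_{z^k}=w_{z^{k+1}}+\mu_k\eta$, taking $\mu_k=0$ if $\eta=0$. The $w_{z^k}$ are a basis of $W$. With $\mu=\sum\mu_kz^{-k-1}$, set
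$$g^{11}=w_1,\quad g^{21}=\eta,\quad g^{22}=(w_1-\eta\mu)^{-1},\quad g^{12}=\mu g^{22}.$$
Then $g$ is reduced and $W=W_g$. By (\ref{rec}), every reduced $g$ with $W_g=W$ arises in this way. The only freedom is the scale of $\eta$.
\end{proof}

Put $R=\Gamma E\Gamma^{-1}$, $N=\Gamma^{-1}\Gamma'$, $q=\Res\Gamma^{12}$ and $r=\Res\Gamma^{21}$. Differentiating (\ref{birk}) and taking negative parts gives
\begin{equation}\label{flow}
\pl_k\Gamma=-(z^kR)_-\Gamma,\qquad \pl_k\Psi=B_k\Psi,\qquad B_k=\bigl(z^k(R-\tfrac12)\bigr)_+ .
\end{equation}
In particular
\begin{equation}\label{B1}
B_1=\begin{pmatrix}z/2&-q\\ r&-z/2\end{pmatrix},\qquad
\pl_1\Gamma=\begin{pmatrix}-q\Gamma^{21}&z\Gamma^{12}-q\Gamma^{22}\\ r\Gamma^{11}-z\Gamma^{21}&r\Gamma^{12}\end{pmatrix}.
\end{equation}
If $q=0$, then $\pl_1\Gamma^{12}=z\Gamma^{12}$, and the leading power of $z$ shows that $\Gamma^{12}=0$. The same argument applies to $r$. So $q$ and $r$ are nonzero series whenever $g^{12}g^{21}\ne0$.

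The next formulas are of the kind found in [JMU], [BE] and [BDY].

\begin{proposition}\label{sug}
For $\tau=\tau_g$ we have $\omega=N^{11}$ and $\nabla\omega=N^{12}N^{21}$. The traceless matrix $A=\Psi'\Psi^{-1}+\theta\,\Psi\sigma\Psi^{-1}$ satisfies
\begin{equation}\label{SA}
S=\tfrac12\tr A^2,\qquad \pl_kA=B_k'+[B_k,A],\qquad \pl_kS=\tr(AB_k').
\end{equation}
\end{proposition}

\begin{proof}
For any variation of $\Gamma$,
\begin{equation}\label{var}
\dot\Gamma=C\Gamma\quad\Longrightarrow\quad \dot N^{11}=\tr(RC').
\end{equation}
Summing (\ref{flow}) over $k$ gives $\nabla(y)\Gamma(z)=C\,\Gamma(z)$, with
$$C=\frac{R(z)-R(y)}{z-y}+\frac{R(z)-E}{y}.$$
At $y=z$ we have $C=R'+(R-E)/z$ and $\pl_zC=R''/2+R'/z$.

Since $R'=\Gamma[N,E]\Gamma^{-1}$, we get $\nabla\Gamma^{11}=\Gamma^{12}N^{21}$. Also $\pl_z\Gamma^{11}=\Gamma^{11}N^{11}+\Gamma^{12}N^{21}$. So (\ref{sato}) gives $\omega=N^{11}$. Using (\ref{var}) and $\tr R^2=1$,
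$$\nabla\omega=\tfrac12\tr RR''=-\tfrac12\tr[N,E]^2=N^{12}N^{21}.$$
Now $A$ is conjugate to $N+(\theta+\xi'/2)\sigma$, so $\frac12\tr A^2=S$. The other two formulas follow from (\ref{flow}).
\end{proof}

\section{From the Virasoro constraints to the Toda lattice}

A {\it soliton} is a $\tau$-function of the form
\begin{equation}\label{sol}
\tau={\rm const}\cdot e^{\sum\lambda_jt_j}\Wr\bigl(c_1(e^\xi),\dots,c_k(e^\xi)\bigr).
\end{equation}
The Wronskian is taken in $t_1$, and each $c_i$ is a finite linear combination of functionals $p\mapsto p^{(j)}(z_a)$, $z_a\in\C$. By [Wi], these are the $\tau$-functions of the planes
\begin{equation}\label{solW}
W=z^{-k}\gamma\cdot\{p\in\C[z]:c_1(p)=\dots=c_k(p)=0\},
\end{equation}
where $\gamma=\exp(-\sum\lambda_jz^{-j}/j)$.

\begin{theorem}\label{main}
Let $\tau$ be a KP $\tau$-function satisfying (\ref{vir}). Then $\tau$ is a Toda $\tau$-function or a soliton. If $f$ has at most three resonant zeros, counted with multiplicity, then $\tau$ is a Toda $\tau$-function.
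\end{theorem}

The proof rests on three lemmas. Let $W$ be the plane of $\tau$. For $w\in W$ and $w^*\in W^\perp$, put
$$X(w,w^*)=(ww^*)_-=\sum_{k\ge1}z^{-k-1}\Res z^kww^* .$$
A {\it minor} of $X$ is a determinant $\det\bigl(X(w_i,w_j^*)\bigr)_{i,j=1,2}$. Every minor is $O(z^{-4})$.

\begin{lemma}\label{minor}
If $D$ is a minor of $X$, then $fD$ is a polynomial.
\end{lemma}

\begin{proof}
We use the boson--fermion correspondence [DJKM], [KR]. On the space $\bigoplus_{l\in\Z}\C[[t]]\,y^l$ define
$$\chi^\pm(z)\bigl(P(t)y^l\bigr)=z^{\pm l}e^{\pm\xi}P(t\mp[z^{-1}])\,y^{l\pm1},$$
and put $\chi^\pm_w=\Res w\chi^\pm(z)$ for $w\in H$. Operators of the same sign anticommute, and
$$\chi^+_{w^*}\chi^-_w+\chi^-_w\chi^+_{w^*}=\Res ww^*,\qquad [\pl_k,\chi^\pm_w]=\pm\chi^\pm_{z^kw}.$$
Call an operator {\it quadratic} if its commutator with each $\chi^\pm_w$ has the form $\chi^\pm_{\tilde w}$. The operators $1$, $t_1$ and $\pl_k$ are quadratic. So are the Virasoro operators of KP, which act on the summand $l=0$ as $\Res v(\frac12\nabla^2+\xi'\nabla)$, $v\in\C[z]$. Thus (\ref{virv}) has the form
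\begin{equation}\label{split}
\bigl(K_v+\tfrac12\Res v\nabla^2\bigr)\tau=0,\qquad K_v\text{ quadratic}.
\end{equation}

The four operators $\chi^-_{w_1},\chi^-_{w_2},\chi^+_{w_1^*},\chi^+_{w_2^*}$ anticommute and kill $\tau$. So their product, applied to $O\tau$, equals their fourfold graded commutator with $O$, applied to $\tau$.

For a quadratic $O$ the double commutators are scalars and the triple ones vanish. Hence $K_v$ contributes nothing. For $O=\pl_k$ the double commutator is zero on two operators of the same sign. On $\chi^-_{w_i},\chi^+_{w_j^*}$ it is $\Res z^kw_iw_j^*$, up to a fixed sign. For $O=\pl_k\pl_{k'}$ the Leibniz rule assigns two of the four operators to each factor, and the result is alternating in $w_1,w_2$. The fourfold commutator with $\nabla^2$ is therefore $\pm2D$.

Applying the product to (\ref{split}) gives $\Res vD=0$ for all $v\in f\,\C[z]$, which is the claim.
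\end{proof}

\begin{lemma}\label{soliton}
If $X$ has a nonzero minor, then $\tau$ is a soliton.
\end{lemma}

\begin{proof}
By Lemma \ref{minor}, all minors lie in the finite-dimensional space $\mathcal P=H_-\cap f^{-1}\C[z]$. Fix a minor $D=\det X(w_i,w_j^*)\ne0$, numbered so that $X(w_1,w_1^*)\ne0$.

By Cramer's rule, each row $(X(w,w_1^*),X(w,w_2^*))$ is a combination of the two rows of $D$, with coefficients in $D^{-1}\mathcal P$. So $X(W,w_1^*)$ has finite dimension over $\C$. Likewise $X(w_1,W^\perp)$ has finite dimension. Since
$$X(w,w^*)X(w_1,w_1^*)\in X(w,w_1^*)X(w_1,w^*)+\mathcal P,$$
all values of $X$ lie in one finite-dimensional space. Consequently the algebra
$$\mathcal O=\{p\in\C[z]:pW\subset W\}=\{p\in\C[z]:\Res pX=0\}$$
has finite codimension in $\C[z]$.

The annihilator of the finite-dimensional $\mathcal O$-module $\C[z]/\mathcal O$ is a nonzero ideal $p_0\C[z]\subset\mathcal O$. So $\hat W=\C[z]W$ satisfies $p_0\hat W\subset W\subset\hat W$. In particular the degrees of nonzero elements of $\hat W$ are bounded below. Let $z^{-k}\gamma$, with $\gamma\in1+H_-$, be an element of least degree. Division with remainder shows that $\hat W=z^{-k}\gamma\,\C[z]$. The plane $W$ has codimension $k$ in $\hat W$, and is cut out by functionals vanishing on $p_0\C[z]$. It thus has the form (\ref{solW}).
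\end{proof}

Expanding the Wronskian, we write a soliton as a finite sum
\begin{equation}\label{exp}
\tau=\sum_\nu e_\nu P_\nu,\qquad e_\nu=\exp\Bigl(\sum_j\lambda_jt_j+\sum_a\nu_a\xi(z_a)\Bigr).
\end{equation}
Here the $\nu=(\nu_a)$ are distinct integer vectors with sum $k$. The $P_\nu$ are nonzero polynomials in the linearly independent forms $x_{a,j}=\xi^{(j)}(z_a)/j!$, $j\ge1$. Define $\Omega_\nu\in H_-$ by $(\nabla+n/z)e_\nu=\Omega_\nu e_\nu$. Then
\begin{equation}\label{diff}
\Omega_\nu-\Omega_{\tilde\nu}=\sum_a\frac{\nu_a-\tilde\nu_a}{z-z_a},\qquad \nabla x_{a,j}=(z-z_a)^{-j-1}.
\end{equation}

We need one fact about the oscillator representation of the Virasoro algebra with central charge $1$ [KR, Lectures 6 and 8]. Give $x_j$ the weight $j$, and let $s\in\C$. Suppose a nonzero homogeneous polynomial of weight $K>0$ is killed by all the operators
\begin{equation}\label{osc}
s\frac{\pl}{\pl x_k}+\sum_{i+j=k}\frac{\pl^2}{\pl x_i\pl x_j}+\sum_{i\ge1}ix_i\frac{\pl}{\pl x_{i+k}},\qquad k\ge1.
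\end{equation}
Then $s\in\Z$ and $s^2+4K=(|s|+2l)^2$ for some integer $l\ge1$.

\begin{lemma}\label{local}
Let the soliton (\ref{exp}) satisfy (\ref{vir}). If $z_a$ is not a resonant zero of $f$, then no $P_\nu$ involves the variables $x_{a,j}$, and $\nu_a$ is the same in all terms.
\end{lemma}

\begin{proof}
Distinct exponentials are linearly independent over the series of bounded degree in $t$. So each term of (\ref{exp}) satisfies (\ref{virv}). Dropping the index $\nu$, this says that
$$f\bigl[\xi'\Omega P+\Omega(\Omega-V')P+(2\Omega-V'+\xi')\nabla P+\nabla^2P\bigr]$$
is regular. The part of top degree in $t$ shows that $f\Omega$ is a polynomial. So the first term is regular and may be dropped. The Taylor coefficients of the other terms are rational in $z$, and we expand them in $\zeta=z-z_a$.

Let $e\ge0$ be the order of $f$ at $z_a$, and write $x_j=x_{a,j}$. Then $\xi'=\sum jx_j\zeta^{j-1}$. On polynomials, $\nabla=\nabla_0+\nabla_1$, where $\nabla_0=\sum\zeta^{-j-1}\pl/\pl x_j$, and $\nabla_1$ is holomorphic at $z_a$ and acts on the other variables. As $\Omega$ and $V'$ are $O(\zeta^{-e})$, we obtain
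\begin{equation}\label{loc}
\Omega(\Omega-V')P+(2\Omega-V'+\xi'+\nabla_0+2\nabla_1)\nabla_0P=O(\zeta^{-e}).
\end{equation}
Give $x_j$ the weight $j$ and the other variables the weight $0$. Let $\bar P$ be the part of $P$ of top weight $K$. We show that $K=0$.

\underline{Case $e=0$.} The part of weight $K+1$ in the coefficient of $\zeta^{-1}$ is $\sum_j(j+1)x_{j+1}\pl\bar P/\pl x_j$. It can vanish only if $K=0$, as one sees from the largest $j$ such that $x_j$ occurs in $\bar P$. In this case $\Omega$ has no pole at $z_a$.

\underline{Case $e=1$.} Let $\alpha$ and $\beta$ be the residues of $V'$ and $\Omega$ at $z_a$, and put $s=2\beta-\alpha$. Take the part of weight $K-k$ in the coefficient of $\zeta^{-k-2}$. For $k=0$ it gives $s^2+4K=\alpha^2$. For $k\ge1$ it says that (\ref{osc}) kills $\bar P$. If $K>0$, then $\alpha$ would be a nonzero integer, which is excluded. So $K=0$ and $\beta\in\{0,\alpha\}$.

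\underline{Case $e\ge2$.} Here $V'$ has a pole of order exactly $e$. In the coefficient of $\zeta^{-k}$ with $k>e$, every term containing $\nabla_0$ lowers the weight. Hence $\Omega(\Omega-V')=O(\zeta^{-e})$. One of the two factors has a pole of order $e$, so the other is holomorphic. Thus $2\Omega-V'=s\zeta^{-e}+\cdots$ with $s\ne0$. The part of weight $K-j$ in the coefficient of $\zeta^{-e-j-1}$ is now $s\,\pl\bar P/\pl x_j$. It vanishes for all $j\ge1$, so $K=0$.

In every case the polar part of $\Omega_\nu$ at $z_a$ is zero or equals that of $V'$. By (\ref{diff}), two such polar parts differ by an integer multiple of $\zeta^{-1}$. Since $z_a$ is not resonant, they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose all minors of $X$ vanish. Their coefficients of $z^{-4}$ are the minors of the form $\Res zww^*$. So $W$ has rank at most one, and Proposition \ref{rank} applies.

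Otherwise there is a minor $D\ne0$, and $\tau$ is a soliton by Lemma \ref{soliton}. Let $p$ be any polynomial vanishing to sufficiently high order at the resonant zeros of $f$. By Lemma \ref{local} and (\ref{diff}), the operator $\Res p\nabla$ kills each $P_\nu$ and multiplies all $e_\nu$ by the same constant. So it multiplies $\tau$ by a constant. Applying $\chi^+_{w^*}\chi^-_w$, as in Lemma \ref{minor}, gives $\Res pX(w,w^*)=0$.

Hence the values of $X$, and so $D$, are rational with poles only at resonant zeros. Since $D=O(z^{-4})$ and $D\neq0$, it has at least four poles counted with multiplicity. As $fD$ is a polynomial, $f$ has at least four resonant zeros counted with multiplicity.
\end{proof}

\section{Skew-symmetry, the string equation and the classification}

To $g\in\cG$ attach the space of row vectors $\cM_g=\C[z]^2g\subset H^2$, with the form $\langle x,y\rangle=\Res x^{1}y^{2}$. The form is symmetric on $\cM_g$, because $x^1y^2-x^2y^1$ is a polynomial there. Define
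$$Lx=zx,\qquad Qx=fx'+\tfrac12f'x+f\theta\,x\sigma .$$
Then $L$ is symmetric. The operator $Q$ is skew-symmetric, since $\langle Qx,y\rangle+\langle x,Qy\rangle=\Res(fx^1y^2)'=0$. Moreover $QL-LQ=f(L)$.

These operators extend those of [AvM], where passing to matrices reverses the order of products. On a first component $z^{-n}p$, the operator $Q$ acts as $p\mapsto fp'+\frac12(f'-h)p$, which is formula (4.24) there. Any vectors $\phi_k\in\cM_g$ with leading terms $(\gamma_k^{-1}z^k,\gamma_kz^{-k-1})$ are orthonormal, and the matrix $\langle L\phi_j,\phi_k\rangle$ is tridiagonal. Both facts follow from symmetry and a count of degrees.

Define the traceless matrix
\begin{equation}\label{M}
M=\begin{pmatrix}a&b\\ c&-a\end{pmatrix}:=fA|_{t=0}=f\,(g'+\theta g\sigma)g^{-1}.
\end{equation}
Since $Q(pg)=(fp'+\frac12f'p+pM)g$ for a row $p$, the operator $Q$ preserves $\cM_g$ exactly when $a,b,c$ are polynomials.

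\begin{theorem}\label{string}
Let $g$ be reduced. Then $\tau_g$ satisfies (\ref{vir}) if and only if $Q$ preserves $\cM_g$ and
\begin{equation}\label{cong}
a^2+bc+f\Theta=h^2/4\quad\text{for some polynomial }\Theta .
\end{equation}
\end{theorem}

\begin{proof}
Write $A_0,S_0$ for the values at $t=0$. By (\ref{birk}), $A=U'U^{-1}+UA_0U^{-1}$. So (\ref{SA}) gives
$$S=S_0+\tr(U^{-1}U'A_0)+\tfrac12\tr(U^{-1}U')^2,\qquad f^2S_0=a^2+bc .$$
If $M$ is polynomial, then $f(S-S_0)$ is regular, and (\ref{virS}) is equivalent to (\ref{cong}).

It remains to deduce from (\ref{virS}) that $M$ is polynomial. We have $B_2'=B_1+z\sigma/2$. So (\ref{B1}) and (\ref{SA}) give
\begin{equation}\label{ent}
\pl_1S=A^{11},\quad \pl_1^2S=\tfrac12-qA^{21}-rA^{12},\quad \pl_2S=2zA^{11}-qA^{21}+rA^{12}.
\end{equation}
Hence $fA^{11}$, $qfA^{21}$ and $rfA^{12}$ are regular. If $g$ is diagonal, so is $A$. Otherwise $q$ and $r$ are nonzero elements of the domain $\C[[t]]$, and they may be cancelled. In both cases $fA$ is regular.
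\end{proof}

Assume $d=\max(\deg h,\deg f-1)\ge1$. Put $\varepsilon=f_{d+1}\in\{0,1\}$ and $\kappa=\varepsilon n-h_d/2$, so that $f\theta=\kappa z^d+O(z^{d-1})$. Let $\Sigma$ be the set of pairs of polynomials
$$a=\kappa z^d+O(z^{d-1}),\qquad \Theta=(nh_d-\varepsilon n^2)z^{d-1}+O(z^{d-2})$$
for which $\Delta:=h^2/4-f\Theta-a^2$ has degree at most $2d-2$.

\begin{theorem}\label{count}
Suppose $\varepsilon=0$ or $2\kappa\notin\Z$. Then $\Sigma$ is an affine space of dimension $2d-2$. Through (\ref{M}), the Toda $\tau$-functions satisfying (\ref{vir}) correspond bijectively to the following data:
\begin{itemize}
\item[(i)] a point $(a,\Theta)\in\Sigma$;
\item[(ii)] a factorization $\Delta=bc$ with $\deg b,\deg c\le d-1$, taken modulo $(b,c)\mapsto(\lambda b,c/\lambda)$, and with $b=c=0$ if $\Delta=0$.
\end{itemize}
Each point of $\Sigma$ carries at least one and at most $\binom{2d-2}{d-1}$ solutions. The upper bound is attained on a nonempty Zariski open set.
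\end{theorem}

\begin{proof}
\underline{Step 1: the space $\Sigma$.} In both cases $\kappa\ne0$. The coefficient of $z^{2d}$ in $\Delta$ vanishes identically. The coefficient of $z^{2d-1}$ gives one affine equation, which determines the coefficient of $z^{d-1}$ in $a$. This leaves $2d-2$ free coefficients.

\underline{Step 2: from $g$ to the data.} Let $g$ be reduced and let $\tau_g$ be a solution. By (\ref{M}), $M=\kappa\sigma z^d+O(z^{d-1})$. At $t=0$ we have
\begin{equation}\label{Theta}
\Theta=h\,(\omega+n/z)-f\,(\omega+n/z)^2-f\,\nabla\omega ,
\end{equation}
which has the stated leading term. So $g$ gives a point of $\Sigma$ and a factorization of $\Delta$.

\underline{Step 3: from the data to $g$.} We show that (\ref{M}) has exactly one solution $g\in\cG$. With $y=g^{21}/g^{11}$ and $\tilde y=g^{12}/g^{22}$, it is equivalent to
\begin{gather}
fy'+2ay+by^2=c,\qquad f\tilde y'-2a\tilde y+c\tilde y^2=b,\label{ric}\\
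f(\log g^{11})'=a+by-f\theta,\qquad f(\log g^{22})'=f\theta-a+c\tilde y.\label{dia}
\end{gather}
In (\ref{ric}), take the coefficient of $z^{d-k}$, $k\ge1$. It contains the coefficient of $z^{-k}$ of the unknown with the factor $\pm2\kappa-\varepsilon k\ne0$, and otherwise only earlier coefficients. So $y,\tilde y\in H_-$ exist and are unique. Moreover $y=0$ exactly when $c=0$, and $\tilde y=0$ exactly when $b=0$.

Equations (\ref{dia}) have unique solutions in $1+H_-$ provided their right sides are $f\cdot O(z^{-2})$. This is clear for $\varepsilon=1$. For $\varepsilon=0$, equations (\ref{ric}) and (\ref{cong}) give
$$(a+by)^2-(f\theta)^2=f\Bigl(\frac{nh}z-\Theta-\frac{n^2f}{z^2}-by'\Bigr)=f\cdot O(z^{d-2}).$$
Dividing by $a+by+f\theta=2\kappa z^d+\cdots$ gives the required bound. The same computation applies to $a-c\tilde y$. Finally $\tr M=0$ forces $\det g=1$, and $g$ is reduced.

Diagonal conjugation of $g$ rescales $(b,c)$. So Proposition \ref{rank} and Theorem \ref{string} give the bijection.

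\underline{Step 4: counting.} View $\Delta\ne0$ as a binary form of degree $2d-2$. A factorization is a choice of $d-1$ of its roots. This gives the bounds, with equality when the roots are distinct. That is an open condition, and we must show that it holds somewhere when $d\ge2$.

By varying the coefficient of $z^{d-2}$ in $a$, arrange that $\deg\Delta=2d-2$. Replacing $a$ by $a+s$, $s\in\C$, changes $-\Delta$ into $s^2+2as-\Delta$. This polynomial is square-free in $\C[s,z]$. Indeed, it is monic and quadratic in $s$, and $a^2+\Delta\ne0$ by degrees. So for all but finitely many $s$ it has $2d-2$ distinct roots in $z$.
\end{proof}

\begin{corollary}\label{poly}
Let $f=1$, $\deg h=d\ge1$ and $n\in\C$. Theorem \ref{count} lists all KP $\tau$-functions satisfying (\ref{vir}). The numbers $F_k(0)$ and $F_{1k}(0)$, $1\le k\le d-1$, are affine coordinates on $\Sigma$.
\end{corollary}

\begin{proof}
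The first claim follows from Theorem \ref{main}. For $f=1$ the series $S$ is regular, so
\begin{equation}\label{Spoly}
S=\tfrac14(\xi'-h)^2+\bigl((\xi'-h)(\omega+n/z)\bigr)_+ .
\end{equation}
By (\ref{ent}) and (\ref{Theta}), at $t=0$ we get $a=-h/2-(h\omega_1)_+$ and $\Theta=(h(\omega+n/z))_+$. Both relations are triangular, with diagonal entries $\pm h_d\neq0$.
\end{proof}

\noindent{\it Remark.} An $n\times n$ matrix integral over a contour, or over a linear combination of contours, is determined by the moments of $e^{-V}$. For $f=1$, integration by parts expresses all moments through the first $d$. After normalization, such integrals therefore depend on at most $d-1$ parameters.

\section{Two Hirota equations suffice}

For $k\ge1$ put
$$G_k=F_{111k}+6uF_{1k}+3F_{2,k+1}-F_{3k}-3F_{1,k+2}.$$
After division by $2\tau^2$, equations (\ref{H1}) and (\ref{H3}) become $G_1=0$ and $G_3=0$.

\begin{theorem}\label{two}
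Let $f\in\{1,z,z^2\}$, and let $\tau$ satisfy (\ref{vir}). The following are equivalent:
\begin{itemize}
\item[(i)] $G_1=G_3=0$;
\item[(ii)] $\tau$ is a KP $\tau$-function;
\item[(iii)] $\tau$ is a Toda $\tau$-function.
\end{itemize}
If $\max(1,\deg f)\le\deg h\le3$, they are also equivalent to $G_1=0$ alone.
\end{theorem}

Let $\cA$ be the polynomial ring in the symbols $F_I$, where $I$ is an unordered list of at least two positive integers. The {\it weight} of $F_I$ is the sum of the entries of $I$. For $m\ge1$ define a derivation of $\cA$ by
$$\delta_mF_I=\sum_{i\in I}iF_{I\setminus i,\,i+m}
+\sum_{j+k=m}\Bigl(F_{jkI}+\sum_{I=J\sqcup K}F_{jJ}F_{kK}\Bigr).$$
Here $j,k\ge1$, and the last sum runs over the ordered splittings of the positions of $I$ into two nonempty sets.

The meaning of $\delta_m$ is as follows. For a series $F$, put
$$Y_m=\sum_{j+k=m}(F_{jk}+F_jF_k)+\sum_kkt_kF_{k+m},\qquad
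T_m=2\sum_{j+k=m}F_j\pl_k+\sum_kkt_k\pl_{k+m}.$$
The Leibniz rule gives $\pl_IY_m=\delta_mF_I+T_mF_I$. Hence, for $P\in\cA$,
\begin{equation}\label{lin}
\frac d{ds}P(F+sY_m)\Big|_{s=0}=(\delta_mP)(F)+T_m\bigl(P(F)\bigr).
\end{equation}

The first sum in $\delta_m$ sends $G_1$ to $4G_{m+1}$. Computing the second sum for $m=1,2$, we find
\begin{equation}\label{dG}
\delta_1G_1=4G_2,\qquad \delta_2G_1=4G_3+\pl_1^2G_1+2Z,
\end{equation}
where
$$Z=4uu_{11}-3u_1^2+12u^3+3F_{12}^2-4uF_{13}.$$

Let $\cI\subset\cA$ be the ideal of relations satisfied by all $\log\tau_g$, $g\in\cG$. Let $\cI_0$ be the smallest ideal which contains $G_1$ and $G_3$ and is stable under all $\pl_k$ and $\delta_m$. Call $\pl_1^ju$ and $\pl_1^jF_{12}$, $j\ge0$, the {\it basic variables}. The next two lemmas show that $\cI_0$ and $\cI$ agree once $u$ is inverted.

\begin{lemma}\label{incl}
We have $\cI_0\subset\cI$. The basic variables are algebraically independent modulo $\cI$.
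\end{lemma}

\begin{proof}
\underline{Step 1: stability.} Clearly $\cI$ is stable under $\pl_k$. For $\delta_m$ we show that $Y_m$ is tangent to the family $\log\tau_g$. This is the analogue of Theorem 3.2 of [AvM].

Use Proposition \ref{sug} with $\theta=0$, and put $v=z^{m+1}$, so that $\Res vS=Y_m$. Vary $g$ in the direction $\dot g=-(vA_0)_-g$, which is tangent to $\cG$. By (\ref{birk}), $\dot\Gamma=C\Gamma$ with
$$C=(U\dot gg^{-1}U^{-1})_-=-(vA)_- .$$
As $C$ is traceless with entries in $H_-[[t]]$, formulas (\ref{var}) and (\ref{SA}) give
$$\dot F_k=\Res\tr(B_kC')=\Res v\tr(AB_k')=\pl_kY_m .$$
The Taylor coefficients of $\log\tau_g$ are polynomial functions on the affine space $\cG$. So for $P\in\cI$ the left side of (\ref{lin}) vanishes, and $\delta_mP\in\cI$.

\underline{Step 2: the generators.} We have $G_1\in\cI$, because $\tau_g$ solves KP. By (\ref{dG}) it remains to show that $Z\in\cI$. From (\ref{flow}) and (\ref{var}), $R^{11}=1+\omega_1$. The equation $\pl_1R=[B_1,R]$ then gives
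$$(z-\pl_1)R^{12}=-q(1+2\omega_1),\qquad (z+\pl_1)R^{21}=r(1+2\omega_1).$$
Therefore
$$-R^{12}=\frac qz+\frac{q_1}{z^2}+\frac{q_{11}+2qu}{z^3}+\cdots,\qquad
R^{21}=\frac rz-\frac{r_1}{z^2}+\frac{r_{11}+2ru}{z^3}+\cdots .$$
Since $\det R=0$, we have $\omega_1+\omega_1^2=-R^{12}R^{21}$. Comparing coefficients,
\begin{equation}\label{qr}
u=qr,\qquad F_{12}=q_1r-qr_1,\qquad F_{13}=u_{11}-3q_1r_1+3u^2 .
\end{equation}
Thus $u_1^2-F_{12}^2=4uq_1r_1$, and $Z=0$.

\underline{Step 3: independence.} By (\ref{B1}), $\pl_1^jq(0)$ is the coefficient of $z^{-j-1}$ in $g^{12}$ plus a polynomial in earlier coefficients of $g$. The same holds for $(-1)^j\pl_1^jr(0)$ and $g^{21}$. So the restrictions of $q$ and $r$ to the $t_1$-axis are arbitrary series. By (\ref{qr}), so are those of $u$ and $F_{12}$, subject to $u(0)\ne0$: solve $q_1/q=(u_1+F_{12})/(2u)$ and put $r=u/q$.
\end{proof}

\begin{lemma}\label{gen}
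The algebra $(\cA/\cI_0)[u^{-1}]$ is generated by $u^{-1}$ and the basic variables.
\end{lemma}

\begin{proof}
Let $\cB$ be the subalgebra they generate. By (\ref{dG}), $Z\in\cI_0$. The relations $Z=0$ and $G_1=0$ put $F_{13}$ and $F_{22}$ in $\cB$. Hence $\cB$ is stable under $\pl_1$ and $\pl_2$. It is also stable under $\delta_1$, because
$$\delta_1u=2F_{12},\qquad \delta_1F_{12}=F_{22}+2F_{13},\qquad [\delta_1,\pl_1]=\pl_2 .$$

All $F_I$ of weight at most $4$ lie in $\cB$. Let $s\ge5$, and assume the same for all weights less than $s$.

Suppose $I$ has weight $s$ and at least three entries. Its least entry $k$ satisfies $k+2<s$. So $F_{1k},F_{2k}\in\cB$, and $\pl_k$ preserves $\cB$. Thus $F_I=\pl_kF_{I\setminus k}\in\cB$.

For two entries, compute modulo the subspace $\cB$. If $i+j=s-1$, then $\delta_1F_{ij}\in\cB$, that is, $iF_{i+1,j}\equiv-jF_{i,j+1}$. So each $F_{ij}$ of weight $s$ is congruent to a multiple of $F_{1,s-1}$. In particular, with $k=s-3$,
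$$F_{2,k+1}\equiv-(k+1)F_{1,k+2},\qquad F_{3k}\equiv\tfrac12k(k+1)F_{1,k+2}.$$
Consequently
$$0=\delta_{k-1}G_1\equiv4G_k\equiv-2(k+3)(k+4)F_{1,k+2},$$
which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Theorem \ref{main} gives (ii)$\Rightarrow$(iii), and Lemma \ref{incl} gives (iii)$\Rightarrow$(i).

For $m\ge1$ we may take $v=z^{m+1}$ in (\ref{virv}). This says that $Y_m$ is a constant plus a constant linear combination of the $F_k$. So by (\ref{lin}), the ideal of relations satisfied by $F$ is stable under every $\delta_m$.

Assume (i). Then $F$ satisfies all relations in $\cI_0$. Let $P\in\cI$. By Lemma \ref{gen}, some $u^lP$ is congruent modulo $\cI_0$ to a polynomial in the basic variables. By Lemma \ref{incl} that polynomial is zero. Hence $u^lP(F)=0$, and $P(F)=0$ if $u\ne0$. Every Hirota equation of the KP hierarchy, divided by $\tau^2$, belongs to $\cI$. This proves (ii) when $u\ne0$.

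If $u=0$, the relations
$$0=\delta_mu=2F_{1,m+1}+\sum_{j+k=m}(u_{jk}+2F_{1j}F_{1k})$$
show by induction that all $F_{1k}$ vanish. Repeated use of $\delta_1$ then gives $F_{ij}=0$ for all $i,j$. So $\tau$ is the exponential of a linear form, and (ii) holds again.

For the last assertion, assume only $G_1=0$. Then $G_2=0$ by (\ref{dG}). Put
$$G=\sum_{k\ge1}G_kz^{-k-1},\qquad \ell=\pl_1^3+6u\pl_1+3z\pl_2-\pl_3-3z^2\pl_1 .$$
Direct computation gives $\ell\omega=G-3u$ and $\ell\xi'=6u$, so $\ell\varphi=G$. Hence
$$\ell(\varphi^2)=2\varphi G+6\varphi_1\varphi_{11},\qquad
\ell(\nabla\omega)=\nabla G-6\varphi_1\varphi_{11}.$$
Applying $\ell$ to (\ref{virS}) shows that $f(2\varphi G+\nabla G)$ is regular. For $j\ge0$ put $l=j+\deg f-1$, and set $G_k=0$ for $k\le0$. The coefficient of $z^{-j-1}$ gives
$$\sum_{i\le d}h_iG_{j+i}=\sum_kkt_kG_{k+l}+2nG_l+\sum_{i+k=l,\ i,k\ge1}(2F_i+\pl_i)G_k ,$$
where $d=\deg h$.

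Give the Taylor coefficient $\pl_IG_k(0)$ the weight $k+\sum_{i\in I}i$. Since $l<j+d$, the last equation expresses each Taylor coefficient of $G_k$, $k\ge d$, linearly through coefficients of smaller weight. As $d\le3$ and $G_1=G_2=0$, all $G_k$ vanish. In particular (i) holds.
\end{proof}

\section{Examples}

\noindent(a) {\it The cubic potential.}
Let $f=1$ and $h=z^2$, and evaluate everything at $t=0$. The proof of Corollary \ref{poly} gives
$$a=-\tfrac12z^2-u,\qquad \Theta=nz+F_1,\qquad \Delta=-(uz^2+nz+F_1+u^2).$$
So $F_1$ and $u$ are free, and in general two solutions correspond to them. By (\ref{ric}), $b=qz+b_0$ and $c=-rz+c_0$. Comparison with $\Delta$ gives $rb_0-qc_0=n$ and $b_0c_0=-F_1-u^2$. By (\ref{ent}) and (\ref{Spoly}), $F_{111}=qc_0+rb_0$. Hence
$$F_{111}^2=n^2-4u(F_1+u^2).$$
This is the $\sigma$-form of Painlev\'e II at $t_1=0$. The two factorizations are the two signs of $F_{111}$. For a quartic potential there are four free parameters and, in general, six solutions over each point.

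\medskip
\noindent(b) {\it Four resonant zeros.}
Let $f$ have simple zeros and let $h=f'$, so that every zero is resonant. For a set $I$ of $n$ zeros put
$$e_I=\exp\sum_{z_a\in I}\xi(z_a),\qquad \Omega_I=\sum_{z_a\in I}\frac1{z-z_a}.$$
Both $f\Omega_I$ and $f\Omega_I(\Omega_I-V')=-f\Omega_I\Omega_{I^c}$ are polynomials. So every linear combination of the $e_I$ satisfies (\ref{vir}).

Take $\deg f=4$ and $n=2$, and number the zeros so that $z_1+z_2\ne z_3+z_4$. After normalization,
$$\tau=\Wr\bigl(e^{\xi(z_1)}+e^{\xi(z_2)},\ e^{\xi(z_3)}+e^{\xi(z_4)}\bigr)$$
is a KP $\tau$-function satisfying (\ref{vir}). Its plane is
$$z^{-2}\{p\in\C[z]:p(z_1)+p(z_2)=p(z_3)+p(z_4)=0\},$$
which has rank two. So $\tau$ is not a Toda $\tau$-function, and the number three in Theorem \ref{main} cannot be raised.

\medskip
\noindent(c) {\it No finite list of equations works for all $f$.}
In (b), take $f=z^{2n}-1$ with $n\ge2$. Let $I$ and $J$ be the sets of roots of $z^n=1$ and of $z^n=-1$. Then $\tau=\frac12(e_I+e_J)$ satisfies (\ref{vir}) and depends only on $t_n,t_{2n},\dots$. All derivatives of $F$ of order at least two and weight less than $2n$ vanish. So $\tau$ satisfies every KP equation of weight less than $2n$.

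Suppose $\tau$ were a KP $\tau$-function. Then $\pl_1\psi=z\psi$, so its plane would be $\psi|_{t=0}\,\C[z]$, and $F$ would be linear in $t$. This contradicts $F_{nn}(0)=n^2$. Thus Theorem \ref{two} needs some restriction on $f$.

\end{document}
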